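\documentclass[10pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{exam}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Cex}{C^{\text{exact}}_{n,k,d}}

\begin{document}

\title{The Capacity of Exact-Repair Codes near the MBR and MSR Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the capacity of distributed storage systems with exact repair, with no linearity assumption. Between the minimum bandwidth (MBR) and minimum storage (MSR) points, the cascade codes of Elyasi and Mohajer achieve a curve of $k-1$ line segments that is conjectured to be optimal. This is known for $k\le 4$, for $d=k$, and among linear codes.

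We prove that for every $(n,k,d)$ the first segment and the last three segments are optimal among all codes. Of these, only the last follows from the cut-set bound. This determines the whole capacity for $k=5$ and shows that all six corner points are optimal for $k=6$. We do not settle the remaining segments, but we reduce them to one family of entropy inequalities.
\end{abstract}

\section{Introduction}
\subsection{Regenerating Codes}
Fix integers $2\le k\le d<n$. A regenerating code spreads a uniformly distributed file of size $B$ over $n$ nodes of size $\alpha$. Any $k$ nodes determine the file. A lost node can be rebuilt from messages of size $\beta$ sent by any $d$ other nodes, so the total repair bandwidth is $\gamma=d\beta$. Repair is \emph{exact} if the rebuilt node equals the lost one. Sizes are logarithms of alphabet sizes, and all encoding and repair maps are arbitrary functions.

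The capacity $\Cex(\alpha,\gamma)$ is the supremum of $B/\lambda$ over all $\lambda>0$ and all exact-repair codes with node size at most $\lambda\alpha$ and total repair bandwidth at most $\lambda\gamma$. It is at most the capacity under functional repair, which is given by the cut-set bound \cite{dimakis}
$$
C_{k,d}(\alpha,\gamma)=\sum_{j=0}^{k-1}\min\{\alpha,(d-j)\beta\}.
$$
Throughout the paper we write $[c]=\{1,\dots,c\}$ and
$$
r=d-k+1,\qquad u=\alpha-r\beta,\qquad D=k\alpha-B .
$$
The two capacities agree at the MBR point $\gamma=\alpha$ and at the MSR point $\gamma=d\alpha/r$. The problem is to find $\Cex$ in between.

\subsection{Related Work}
Ernvall \cite{ernvall} proved that
\begin{equation}\label{ernvall}
\Cex\left(\alpha,\frac{(d-k+i)\alpha}{d-k+1}\right)\ge\frac{ni\alpha}{n-k+i}\qquad(1\le i\le k).
\end{equation}
He deduced that $\Cex/C_{k,d}\to1$ as $k\to\infty$, provided that $n-k$, $n-d$ and the relative position of $\gamma$ between the two extreme points are fixed. He asked for the precise value of $\Cex$, especially when $n$, $k$ and $d$ are far apart. Tian \cite{tian433} had shown that it can be smaller than $C_{k,d}$.

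The best known constructions are the cascade codes of Elyasi and Mohajer \cite[Theorem 1]{cascade}; see also \cite{moulin}. For every $(n,k,d)$ and every \emph{mode} $\mu\in[k]$ there is an exact-repair code with
\begin{equation}\label{cascade}
\alpha_\mu=\sum_{j=0}^{\mu}(d-k)^{\mu-j}\binom kj,\qquad
\beta_\mu=\sum_{j=1}^{\mu}(d-k)^{\mu-j}\binom{k-1}{j-1},\qquad
B_\mu=k\alpha_\mu-\binom k{\mu+1},
\end{equation}
where $0^0=1$. Mode $1$ is the MBR point and mode $k$ is the MSR point. For $2\le\ell\le k$, we call the line obtained by space sharing between modes $\ell-1$ and $\ell$ \emph{segment $\ell$}. Elyasi and Mohajer conjectured that all segments are optimal, and they noted that segment $k$ meets the cut-set bound.

For linear codes the conjecture was proved in \cite{linear}, after earlier work on $d=k$ \cite{prakash,duursma}. For arbitrary codes, the case $k=3$ follows from the outer bound in \cite{sasidharan}, and Mohajer and Tandon \cite{mt} settled segment $2$ when $d=k$. Tian \cite{tian} recently proved the conjecture for $d=k$, and the case $k=4$ was proved in \cite{kfour}. We know \cite{linear} and \cite{kfour} only through their statements, so we cannot compare their methods with ours. For $d>k\ge5$ we know of no published proof that any segment other than the last is optimal among all codes.

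\subsection{Organization and Contributions}
For $1\le\ell\le k-1$ consider the inequality
\begin{equation}\label{main}
\beta\ \ge\ \sum_{t=1}^{\ell}\frac{r^{t-1}}{\binom k{t+1}}\left[\binom\ell t\,ku-t\binom{\ell+1}{t+1}D\right].
\end{equation}
For $\ell\ge2$ it holds with equality on segment $\ell$, and for $\ell=1$ it is the MBR bound. Our main result, Theorem \ref{mainthm}, is that every exact-repair code satisfies (\ref{main}) whenever $\min\{\ell,k-\ell\}\le2$. Thus segments $2$, $k-2$ and $k-1$ are optimal for all $(n,k,d)$, and the conjecture holds for $k=5$.

In Section \ref{construction} we construct the auxiliary random variables. In Section \ref{bounds} we derive a one-sided bound, which always holds, and formulate a two-sided bound, whose first cases we prove there. Section \ref{joining} proves the case of the two-sided bound that is needed for segment $k-2$. In Section \ref{capacity} we deduce the capacity, and Section \ref{example} gives examples.

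Lemma \ref{ordered} is a variant of Duursma's ordered repair bound \cite{duursma}. Iterating that bound with conditionally independent copies is Tian's idea \cite{tian}, and such copies go back to Zhang and Yeung \cite{zy}. We add two ingredients. The first is to pass the auxiliary variable of each step to $r$ further nodes, which produces the powers of $r$ in (\ref{main}). The second is the two-sided bound.

\section{Main Construction}\label{construction}
Take any exact-repair code and discard all but $d+1$ nodes, so that $n=k+r$. Let $W_i$ be the content of node $i$, and let $S_{ij}$ be the message that node $i$ sends to repair node $j$. Then $S_{ij}$ is a function of $W_i$, and $W_j$ is a function of $(S_{ij})_{i\ne j}$. Also $W_{[k]}=(W_1,\dots,W_k)$ has entropy $B$ and determines every node.

As in \cite{ernvall,tian433}, we symmetrize by storing $n!$ independent files, one for each permutation of the nodes. This multiplies all sizes by $n!$, which does not affect the homogeneous inequality (\ref{main}). Now every permutation of the nodes preserves the joint distribution, up to renaming symbols.

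From here on, $\alpha$ and $\beta$ denote the entropies $H(W_i)$ and $H(S_{ij})$. This is harmless. Indeed, $t\binom{\ell+1}{t+1}\ge\binom\ell t$, so (\ref{main}) bounds $B$ from above by a combination of $\alpha$ and $\beta$ with nonnegative coefficients.

\begin{definition}
For $m\ge1$, a node $i$, a set $J\subseteq[n]\setminus\{i\}$ and a finite random variable $Z$ jointly distributed with $W_i$, let
$$
\phi_m(i,J;Z)=\sum_{j\in J}I(S_{ij};Z)-(m-1)I(W_i;Z).
$$
For $0\le c\le k$ let
$$
\sigma_m(c)=\sup_Z\phi_m(i,J;Z)\quad\text{where }|J|=c,
$$
and let $E_m(c)=\sum_{a=0}^{c-1}\sigma_m(a)$ for $c\le k+1$.
\end{definition}

By symmetry, $\sigma_m(c)$ does not depend on $i$ or $J$. It is a support function of the Gray--Wyner region \cite{gw} of the messages that leave one node. Informally, it measures the information shared by at least $m$ of $c$ messages. We have $\sigma_m(c)\ge0$ and
\begin{equation}\label{basic}
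\sigma_m(c)=0\ \text{ for }c<m,\qquad \sigma_1(c)=c\beta,\qquad \sigma_2(c)=c\beta-H\big((S_{ij})_{j\in J}\big).
\end{equation}
The first two identities are immediate. For the third, put $S=(S_{ij})_{j\in J}$. Since $I(W_i;Z)\ge I(S;Z)$ and $\sum_jH(S_{ij}|Z)\ge H(S|Z)$, we have $\phi_2(i,J;Z)\le c\beta-H(S)$, and $Z=S$ gives equality.

Given a joint distribution of $(W_i,Z)$, to \emph{draw $Z$ from $W_i$} means to adjoin a variable that has this joint distribution with $W_i$ and is conditionally independent of all earlier variables given $W_i$. This preserves $\phi_m(i,J;Z)$. If $Z_i$ is drawn from $W_i$ for each $i\in A$, and $V$ is any earlier variable, then
\begin{equation}\label{product}
I(W_{[n]};Z_A\mid V)=H(Z_A|V)-\sum_{i\in A}H(Z_i|W_i)\le\sum_{i\in A}I(W_i;Z_i).
\end{equation}

Now fix $1\le m<c\le k$. We look at the nodes in $[c]$ together with a side information $T$. For $j\in[c]$ put
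$$
X_j=\big(T,\ (S_{ij})_{i\in[c]\setminus\{j\}}\big),
$$
and define
$$
U=\sum_{j=1}^cI(W_j;X_j),\qquad \Delta=c\alpha-H(W_{[c]}|T),\qquad G=U-m\Delta .
$$
These three numbers do not depend on the order of the nodes in $[c]$. Finally, let
$$
g_m(c)=cu-mD+r\,\sigma_{m+1}(c).
$$

\begin{lemma}\label{side}
For every $\varepsilon>0$ there is a side information $T$ with $G\ge g_m(c)-\varepsilon$.
\end{lemma}
\begin{proof}
For each of the $r$ nodes $p>k$, draw $T_p$ from $W_p$ with $\phi_{m+1}(p,[c];T_p)\ge\sigma_{m+1}(c)-\varepsilon/r$. Let
$$
T=(W_{c+1},\dots,W_k,T_{k+1},\dots,T_n).
$$
The variable $X_j$ determines $S_{ij}$ for all $i\in[k]\setminus\{j\}$. By exact repair, $H(W_j|X_j)\le\sum_{p>k}H(S_{pj}|T_p)$, and therefore
$$
U\ge cu+\sum_{p>k}\sum_{j\le c}I(S_{pj};T_p).
$$
By (\ref{product}), $H(W_{[c]}|T)=H(W_{[k]}|T)\ge B-(k-c)\alpha-\sum_{p>k}I(W_p;T_p)$, and therefore
$$
\Delta\le D+\sum_{p>k}I(W_p;T_p).
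$$
Together these give $G\ge cu-mD+\sum_{p>k}\phi_{m+1}(p,[c];T_p)$.
\end{proof}

\section{Bounds from the Construction}\label{bounds}
We keep $m$, $c$ and $T$ as above. The first bound orders the nodes and uses only the messages that a node sends to earlier nodes.

\begin{lemma}\label{ordered}
For $i\in[c]$ draw any $Z_i$ from $W_i$, and put $Y_i=(W_1,\dots,W_{i-1},T,Z_1,\dots,Z_c)$. Then
$$
\sum_{i=1}^c\phi_m(i,[i-1];Y_i)\ \ge\ G+\sum_{1\le j<i\le c}I(S_{ij};Y_j)-m\sum_{i=1}^cI(W_i;Z_i).
$$
\end{lemma}
\begin{proof}
Fix $j$ and let $R=(S_{ij})_{j<i\le c}$. The pair $(Y_j,R)$ determines $X_j$. For $i>j$, the variable $Y_i$ determines $Y_j$, $W_j$ and every $S_{aj}$ with $j<a<i$. Hence
\begin{align*}
\sum_{j<i\le c}H(S_{ij}|Y_j)&\ge H(R|Y_j)=I(W_j;R|Y_j)+H(R|Y_j,W_j)\\
&\ge H(W_j|Y_j)-H(W_j|X_j)+\sum_{j<i\le c}H(S_{ij}|Y_i).
\end{align*}
Rewriting this in terms of mutual informations and summing over $j$ gives
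$$
\sum_{j<i}I(S_{ij};Y_i)\ge U+\sum_{j<i}I(S_{ij};Y_j)-\sum_jI(W_j;Y_j).
$$
Subtract $(m-1)\sum_iI(W_i;Y_i)$ from both sides. The claim follows because, by the chain rule and (\ref{product}),
$$
\sum_iI(W_i;Y_i)=c\alpha-H(W_{[c]}|T,Z_{[c]})\le\Delta+\sum_iI(W_i;Z_i).\qedhere
$$
\end{proof}

\begin{thm}[One-sided bound]\label{onesided}
For $1\le m<c\le k$ we have
\begin{equation}\label{one}
E_m(c)\ge g_m(c)+E_{m+1}(c).
\end{equation}
\end{thm}
\begin{proof}
The left side in Lemma \ref{ordered} is at most $E_m(c)$. Since $I(S_{ij};Y_j)\ge I(S_{ij};Z_i)$, the right side is at least $G+\sum_i\phi_{m+1}(i,[i-1];Z_i)$. Take the supremum over each $Z_i$ and apply Lemma \ref{side}.
\end{proof}

The term $\sigma_{m+1}(c)$ occurs in $g_m(c)$ with weight $r$. To exploit this weight when $r>1$, we need a lower bound on the last term of the sum $E_m(c)$ alone. The right one is the \emph{two-sided bound}
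\begin{equation}\label{two}
c\,\sigma_m(c-1)\ge(m+1)\,g_m(c)+2E_{m+1}(c).
\end{equation}

\begin{proposition}\label{small}
Inequality (\ref{two}) holds if $m\le2$ or $c=m+1$.
\end{proposition}
\begin{proof}
If $m=1$, then $c\,\sigma_1(c-1)=2E_1(c)$, so (\ref{two}) is twice (\ref{one}). If $c=m+1$, then $E_m(c)=\sigma_m(c-1)$ and $E_{m+1}(c)=0$ by (\ref{basic}), so (\ref{two}) is $m+1$ times (\ref{one}).

Let $m=2$, and put $L_i=(S_{ij})_{j<i}$ and $R_i=(S_{ij})_{i<j\le c}$. By (\ref{basic}),
$$
\sigma_2(c-1)=\sigma_2(i-1)+\sigma_2(c-i)+I(L_i;R_i).
$$
Summing over $i$ gives $c\,\sigma_2(c-1)=2E_2(c)+\sum_iI(L_i;R_i)$. By (\ref{one}) and Lemma \ref{side}, it suffices to prove that
\begin{equation}\label{middle}
\sum_{i=1}^cI(L_i;R_i)\ge U-2\Delta .
\end{equation}

For functions $A_i$ of $W_i$, consider the quantity $\sum_{i\le c}H(A_i)-H(A_{[c]}|T)$. It is $0$ when all $A_i$ are constant, and it is $\Delta$ when $A_i=W_i$ for all $i$. Replacing one $A_j$ by a finer function $A_j'$ of $W_j$ increases it by
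$$
I\big(A_j';\,T,(A_i)_{i\ne j}\mid A_j\big)\ge0 .
$$
Start with constants. For $j=1,\dots,c$ in turn, first append $S_{ij}$ to $A_i$ for every $i>j$, and then replace $A_j$ by $W_j$. Just before this replacement we have $A_j=L_j$, and $(T,(A_i)_{i\neq j})$ determines $X_j$. Hence
$$
\sum_jI(W_j;X_j|L_j)\le\Delta .
$$
Reversing the order of the nodes gives the same inequality with $R_j$ in place of $L_j$. Finally,
\begin{align*}
I(L_i;R_i)&\ge I(L_i;X_i)+I(R_i;X_i)-I(L_i,R_i;X_i)\\
&\ge I(W_i;X_i)-I(W_i;X_i|L_i)-I(W_i;X_i|R_i).
\end{align*}
Summing over $i$ proves (\ref{middle}).
\end{proof}

\section{The Case when $c=m+2$}\label{joining}
In this case we merge several auxiliary variables at one node. The next lemma bounds the loss caused by their overlap, without assuming that the overlap can be extracted as common information.

\begin{lemma}\label{join}
Let $S_1,\dots,S_{m+1}$ be functions of $W$, and let $Z_0,\dots,Z_{m+1}$ be conditionally independent given $W$. For a random variable $V$ put
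$$
\psi(V)=\sum_{j=1}^{m+1}I(S_j;V)-(m-1)I(W;V).
$$
Then $Z=(Z_0,\dots,Z_{m+1})$ satisfies
$$
\psi(Z)\ge2\big(\psi(Z_0)-I(W;Z_0)\big)+\sum_{j=1}^{m+1}\big(\psi(Z_j)-2I(S_j;Z_j)\big).
$$
\end{lemma}
\begin{proof}
Since $I(S_j;V)=I(W;V)-I(W;V|S_j)$, we have
\begin{equation}\label{psi}
\psi(V)=2I(W;V)-\sum_{j=1}^{m+1}I(W;V|S_j).
\end{equation}
Put $K=\sum_{i\ge0}H(Z_i)-H(Z)$ and $K_j=\sum_{i\ge0}H(Z_i|S_j)-H(Z|S_j)$. By conditional independence,
$$
I(W;Z)=\sum_{i\ge0}I(W;Z_i)-K,\qquad I(W;Z|S_j)=\sum_{i\ge0}I(W;Z_i|S_j)-K_j .
$$
Hence
\begin{equation}\label{expand}
\psi(Z)=\sum_{i\ge0}\psi(Z_i)-2K+\sum_{j\ge1}K_j .
\end{equation}

For $j\ge1$ let $A_j=(Z_0,\dots,Z_{j-1})$ and $A_j'=(Z_{j+1},\dots,Z_{m+1})$. Expand $K$ by the chain rule in the order $0,1,\dots,m+1$ and in the order $0,m+1,\dots,1$. This gives
$$
2K=\sum_{j\ge1}\big[I(Z_j;A_j)+I(Z_j;Z_0,A_j')\big].
$$
Adjoining $S_j$ to the second argument, we get
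\begin{align*}
I(Z_j;A_j)&\le I(S_j;Z_j)+I(Z_j;A_j|S_j),\\
I(Z_j;Z_0,A_j')&\le I(S_j;Z_j)+I(Z_j;A_j'|S_j)+I(W;Z_0|S_j).
\end{align*}
The second line uses $I(Z_j;Z_0|A_j',S_j)\le I(Z_j,A_j';Z_0|S_j)\le I(W;Z_0|S_j)$. On the other hand,
\begin{align*}
K_j&\ge H(A_j|S_j)+H(Z_j|S_j)+H(A_j'|S_j)-H(Z|S_j)\\
&=I(A_j;Z_j|S_j)+I(A_j,Z_j;A_j'|S_j)\ \ge\ I(Z_j;A_j|S_j)+I(Z_j;A_j'|S_j).
\end{align*}
It follows that
$$
2K-\sum_{j\ge1}K_j\le2\sum_{j\ge1}I(S_j;Z_j)+\sum_{j\ge1}I(W;Z_0|S_j).
$$
By (\ref{psi}) the last sum equals $2I(W;Z_0)-\psi(Z_0)$. Substituting into (\ref{expand}) completes the proof.
\end{proof}

The error terms $I(S_j;Z_j)$ will cancel against terms that we discarded in the proof of Theorem \ref{onesided}.

\begin{proposition}\label{large}
Inequality (\ref{two}) holds if $c=m+2$.
\end{proposition}
\begin{proof}
Write $\sigma=\sigma_m(m+1)$ and $\sigma'=\sigma_{m+1}(m+1)$. By (\ref{basic}) we have $E_{m+1}(c)=\sigma'$. For distinct $i,j\in[c]$ define
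$$
Y_{ij}=Y_{ji}=(W_{[c]\setminus\{i,j\}},T),\qquad x_{ij}=\phi_m(i,[c]\setminus\{i,j\};Y_{ij}),\qquad o_{ij}=I(S_{ij};Y_{ij}).
$$

Apply Lemma \ref{ordered} with constant $Z_1,\dots,Z_c$ and with an order of $[c]$ that ends in $i,j$. On the left side, the first $m$ terms are at most $0$ by (\ref{basic}), the next is $x_{ij}$, and the last is at most $\sigma$. On the right side we keep only the term of the message from $j$ to $i$. Thus
$$
x_{ij}+\sigma\ge G+o_{ji}.
$$
Summing over all ordered pairs gives
\begin{equation}\label{pairs}
\sum_{i\ne j}(x_{ij}-o_{ij})\ge c(c-1)(G-\sigma).
\end{equation}

Next fix $i$, and apply Lemma \ref{join} to $W_i$ and its $m+1$ messages $S_{ij}$, $j\in[c]\setminus\{i\}$. Draw $Z_j$ from $W_i$ with the joint distribution of $(W_i,Y_{ij})$, and draw an arbitrary $Z_0$ from $W_i$. Then
$$
\psi(Z)\le\sigma,\qquad \psi(Z_j)=x_{ij}+o_{ij},\qquad \psi(Z_0)-I(W_i;Z_0)=\phi_{m+1}(i,[c]\setminus\{i\};Z_0).
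$$
Taking the supremum over $Z_0$, we obtain
$$
\sigma\ge2\sigma'+\sum_{j\ne i}(x_{ij}-o_{ij}).
$$
Average this over $i$ and use (\ref{pairs}). The result is $\sigma\ge2\sigma'+(c-1)(G-\sigma)$, that is, $c\sigma\ge(m+1)G+2\sigma'$. Lemma \ref{side} now gives (\ref{two}).
\end{proof}

\section{The Capacity}\label{capacity}
Fix $1\le\ell\le k-1$ and put $c_m=k-\ell+m$. We use the two bounds at the pairs $(m,c_m)$ for $m=\ell,\dots,1$, so that each step feeds the next.

\begin{proposition}\label{reduction}
If a symmetrized code satisfies (\ref{two}) at $(m,c_m)$ for every $m\in[\ell]$, then it satisfies (\ref{main}).
\end{proposition}

The proof solves a linear recursion and is given in the Appendix.

\begin{thm}\label{mainthm}
Let $2\le k\le d<n$ and $1\le\ell\le k-1$, and suppose that $\min\{\ell,k-\ell\}\le2$. Then every exact-repair code with parameters $(n,k,d)$, linear or not, satisfies (\ref{main}).
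\end{thm}
\begin{proof}
If $\ell\le2$, then every $m\in[\ell]$ has $m\le2$. If $k-\ell\le2$, then $c_m\in\{m+1,m+2\}$ for every $m$. In both cases Propositions \ref{small} and \ref{large} give the hypothesis of Proposition \ref{reduction}.
\end{proof}

To express this as a capacity, put
$$
P_\ell=\sum_{t=1}^\ell\frac{r^{t-1}\binom\ell t}{\binom k{t+1}},\qquad
Q_\ell=\sum_{t=1}^\ell\frac{t\,r^{t-1}\binom{\ell+1}{t+1}}{\binom k{t+1}}.
$$

\begin{corollary}\label{cor}
Let $\ell\in\{2,k-2,k-1\}$ with $2\le\ell\le k-1$, and suppose that
$$
\frac{d\beta_{\ell-1}}{\alpha_{\ell-1}}\le\frac\gamma\alpha\le\frac{d\beta_\ell}{\alpha_\ell}.
$$
Then for every $n>d$,
$$
\Cex(\alpha,\gamma)=\frac{k(Q_\ell-P_\ell)\,\alpha+(1+rkP_\ell)\,\gamma/d}{Q_\ell}.
$$
Consequently, the cascade codes of modes $1,2,k-3,k-2,k-1,k$ are optimal for all $(n,k,d)$ for which these modes exist, and the conjecture of Elyasi and Mohajer is true for $k\le5$.
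\end{corollary}
\begin{proof}
The upper bound is (\ref{main}) solved for $B$. In the given range, $(\alpha,\gamma/d)$ is a nonnegative combination of $(\alpha_{\ell-1},\beta_{\ell-1})$ and $(\alpha_\ell,\beta_\ell)$. Both codes meet (\ref{main}) with equality by Lemma \ref{tight} in the Appendix, so space sharing attains the bound. Segment $k$ lies on the cut-set bound $B\le(k-1)\alpha+r\beta$. For $k\le5$, every segment is one of $2,k-2,k-1,k$.
\end{proof}

\begin{remark}
The symmetrization averages the message sizes. Hence Theorem \ref{mainthm} also holds, with $\beta=\gamma/d$, when the helpers may send unequal amounts with total at most $\gamma$.
\end{remark}

\section{Examples: The Case $k=5$ and a Case of Fixed Rate}\label{example}
\begin{exam}
Let $k=5$ and $r=d-4$. For every $n>d\ge5$, the capacity is the largest $B$ that satisfies
\begin{align*}
B&\le(10+5r)\beta,\\
(3+2r)B&\le(5+5r)\alpha+(10+10r+5r^2)\beta,\\
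(6+8r+6r^2)B&\le(15+25r+20r^2)\alpha+(10+15r+15r^2+10r^3)\beta,\\
(1+2r+3r^2+4r^3)B&\le(3+7r+11r^2+15r^3)\alpha+(1+2r+3r^2+4r^3+5r^4)\beta,\\
B&\le4\alpha+r\beta,\\
B&\le5\alpha .
\end{align*}
For instance, take $(n,k,d)=(7,5,6)$, $\alpha=1$ and $\gamma=2$. The lower bound (\ref{ernvall}) is $21/5$ and the cut-set bound is $14/3$. The capacity is $205/46\approx4.457$.
\end{exam}

\begin{exam}
For $k\ge3$, the case $\ell=2$ of (\ref{main}) reads
$$
3(k-2+2r)B\le k(k-2+3r)\,\alpha+k\left[\binom{k-1}2+r(2k-4+3r)\right]\beta .
$$
It gives the capacity for $1\le\gamma/\alpha\le d(d-1)/\big(\binom d2+\binom r2\big)$.

Let $d=2k$ and $k\to\infty$, so that the parameters are far apart. Then segment $2$ covers $1\le\gamma/\alpha<8/5$, while the MSR point tends to $\gamma/\alpha=2$. On this range, for any choice of $n>d$,
$$
\frac1k\,\Cex(\alpha,\gamma)\to\frac{16\alpha+11\gamma}{36},\qquad
\frac1k\,C_{k,d}(\alpha,\gamma)\to2\alpha-\frac{\alpha^2}\gamma-\frac\gamma4 .
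$$
At $\gamma=4\alpha/3$ the ratio of the two capacities tends to $92/99$, in contrast with the limit $1$ in \cite{ernvall}.
\end{exam}

\section{Conclusions}
We have determined the exact-repair capacity on the first and the last three segments of the cascade curve, for all parameters and without assuming linearity. For $k=5$ these are all the segments.

We have not proved the full conjecture. For $d>k\ge6$, the segments $3\le\ell\le k-3$ are not covered. By Proposition \ref{reduction}, all of them would follow from the two-sided bound (\ref{two}) for $m\ge3$ and $c\ge m+3$. We have neither a proof nor a counterexample for that range. The first case is $(m,c)=(3,6)$, which would complete $k=6$.

\section*{Appendix}
For $1\le t\le\ell$ define the following linear forms in $(u,D)$:
$$
\bar u_t=\frac{\binom\ell t\,ku-t\binom{\ell+1}{t+1}D}{\binom k{t+1}},\qquad
\bar b_t=\sum_{s=t}^\ell r^{s-t}\,\bar u_s .
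$$
Set $\bar u_t=\bar b_t=0$ for $t>\ell$. Then $\bar b_t=\bar u_t+r\bar b_{t+1}$, and (\ref{main}) says that $\beta\ge\bar b_1$.

For $x\in\{\ell,\ell+1\}$ consider the point
\begin{equation}\label{points}
(u,D)=\left(\binom{k-1}{x-1},\binom kx\right).
\end{equation}
There $ku=xD$ and $D>0$, so the two points are linearly independent. For both values of $x$ we have $x\binom\ell t-t\binom{\ell+1}{t+1}=\binom x{t+1}$. Hence, at (\ref{points}),
\begin{equation}\label{ut}
\bar u_t=\frac{\binom kx\binom x{t+1}}{\binom k{t+1}}=\binom{k-t-1}{x-t-1}\qquad(1\le t\le k-1).
\end{equation}

\begin{lemma}\label{tight}
The cascade codes of modes $\mu\in\{\ell-1,\ell\}$, $\mu\ge1$, satisfy (\ref{main}) with equality.
\end{lemma}
\begin{proof}
Let $b_t$ be the coefficient of $z^{\mu-t}$ in $(1+z)^{k-t}/(1-(r-1)z)$. Then $b_0=\alpha_\mu$, $b_1=\beta_\mu$ and $b_{\mu+1}=0$. Since $(1+z)-rz=1-(r-1)z$, we have
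$$
b_t-rb_{t+1}=\binom{k-t-1}{\mu-t}\qquad(0\le t\le\mu).
$$
The case $t=0$ and (\ref{cascade}) show that $(u,D)$ is the point (\ref{points}) with $x=\mu+1$. The cases $t\ge1$ and (\ref{ut}) give $\beta_\mu=\bar b_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reduction}]
Let $e_{m,t}$ be the coefficient of $z^t$ in $f_m(z)=z^m(1+z)^{1-m}$. Direct calculation gives
$$
f_m=\frac{f_{m+1}}z+f_{m+1},\qquad (zf_m)'=(m+1)\frac{f_{m+1}}z+2f_{m+1}.
$$
Comparing coefficients, we get
\begin{equation}\label{coeff}
e_{m,t}=e_{m+1,t+1}+e_{m+1,t},\qquad (t+1)e_{m,t}=(m+1)e_{m+1,t+1}+2e_{m+1,t}.
\end{equation}
For integers $y\ge0$, the coefficient of $z^y$ in $f_{m+1}(z)(1+z)^y$ is
\begin{equation}\label{incl}
\sum_te_{m+1,t}\binom yt=\max\{y-m,0\}.
\end{equation}

Let $m\in[\ell]$ and $c=c_m$. We claim that
\begin{equation}\label{source}
\sum_{t\ge1}e_{m+1,t+1}\binom c{t+1}\bar u_t=cu-mD .
\end{equation}
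By linearity it suffices to check this at the two points (\ref{points}). Let $L$ run over the $x$-element subsets of $[k]$. By (\ref{ut}), $\binom c{t+1}\bar u_t=\sum_L\binom{|L\cap[c]|}{t+1}$. Every $L$ has $|L\cap[c]|\ge\ell-(k-c)=m$. So by (\ref{incl}) the left side of (\ref{source}) equals $\sum_L(|L\cap[c]|-m)$, which is $cu-mD$.

Now define, for all $m\ge1$ and $c\ge0$,
$$
\bar\sigma_m(c)=\sum_{t\ge1}e_{m,t}\binom ct\bar b_t,\qquad
\bar E_m(c)=\sum_{a<c}\bar\sigma_m(a)=\sum_{t\ge1}e_{m,t}\binom c{t+1}\bar b_t .
$$
For $m\in[\ell]$ and $c=c_m$, equation (\ref{source}) and $\bar b_t=\bar u_t+r\bar b_{t+1}$ give
$$
\sum_{t\ge1}e_{m+1,t+1}\binom c{t+1}\bar b_t=cu-mD+r\bar\sigma_{m+1}(c).
$$
Together with (\ref{coeff}) and $c\binom{c-1}t=(t+1)\binom c{t+1}$, this shows that $\bar\sigma$ and $\bar E$ satisfy (\ref{one}) and (\ref{two}) at $(m,c_m)$ with equality.

For $m\in[\ell+1]$ consider the differences
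$$
p_m=E_m(c_m)-\bar E_m(c_m),\qquad q_m=\sigma_m(c_m-1)-\bar\sigma_m(c_m-1).
$$
Note that $c_{m+1}-1=c_m$ and $E_{m+1}(c_m)=E_{m+1}(c_{m+1})-\sigma_{m+1}(c_m)$, and likewise for the barred quantities. Subtracting the equalities from (\ref{one}) and (\ref{two}) therefore gives
$$
p_m\ge p_{m+1}+(r-1)\,q_{m+1},\qquad
c_m\,q_m\ge2p_{m+1}+\big((m+1)r-2\big)\,q_{m+1}.
$$
All coefficients on the right are nonnegative. Since $e_{\ell+1,t}=0$ for $t\le\ell$, the barred quantities vanish for $m=\ell+1$, and so $p_{\ell+1},q_{\ell+1}\ge0$. By downward induction, $q_1\ge0$. Finally $f_1(z)=z$, so $q_1=(c_1-1)(\beta-\bar b_1)$ with $c_1\ge2$. Hence $\beta\ge\bar b_1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{dimakis} A. G. Dimakis, P. B. Godfrey, Y. Wu, M. J. Wainwright, and K. Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, no. 9, 2010.
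\bibitem{ernvall} T. Ernvall, ``Codes between MBR and MSR points with exact repair property,'' arXiv:1312.5106.
\bibitem{tian433} C. Tian, ``Characterizing the rate region of the $(4,3,3)$ exact-repair regenerating codes,'' \emph{IEEE J. Sel. Areas Commun.}, vol. 32, no. 5, 2014.
\bibitem{cascade} M. Elyasi and S. Mohajer, ``Cascade codes for distributed storage systems,'' arXiv:1901.00911.
\bibitem{moulin} I. Duursma, X. Li, and H.-P. Wang, ``Multilinear algebra for distributed storage,'' arXiv:2006.08911.
\bibitem{linear} ``Exact storage--repair-bandwidth tradeoff for linear exact-repair regenerating codes,'' arXiv:2612.41270.
\bibitem{prakash} N. Prakash and M. N. Krishnan, ``The storage-repair-bandwidth trade-off of exact repair linear regenerating codes for the case $d=k=n-1$,'' arXiv:1501.03983.
\bibitem{duursma} I. M. Duursma, ``Shortened regenerating codes,'' arXiv:1505.00178.
\bibitem{sasidharan} B. Sasidharan, N. Prakash, M. N. Krishnan, M. Vajha, K. Senthoor, and P. V. Kumar, ``Outer bounds on the storage-repair bandwidth tradeoff of exact-repair regenerating codes,'' arXiv:1606.04467.
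\bibitem{mt} S. Mohajer and R. Tandon, ``New bounds on the $(n,k,d)$ storage systems with exact repair,'' in \emph{Proc. IEEE ISIT}, 2015.
\bibitem{tian} C. Tian, ``Exact storage--repair-bandwidth tradeoff for $(n,k,d=k)$ exact-repair regenerating codes,'' arXiv:2611.40189.
\bibitem{kfour} ``Information-theoretic optimality of cascade codes for $k=4$,'' arXiv:2612.31956.
\bibitem{zy} Z. Zhang and R. W. Yeung, ``On characterization of entropy function via information inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol. 44, no. 4, 1998.
\bibitem{gw} R. M. Gray and A. D. Wyner, ``Source coding for a simple network,'' \emph{Bell Syst. Tech. J.}, vol. 53, no. 9, 1974.
\end{thebibliography}

\end{document}
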